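\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assP}{Assumption P}
\newtheorem*{assN}{Assumption N}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Periodic solutions to the bidomain equations for large currents]{Strong Time Periodic Solutions to the Bidomain Equations for Large Currents in All Space Dimensions}
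\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bidomain equations with the ionic models of FitzHugh--Nagumo, Aliev--Panfilov, and Rogers--McCulloch, as well as the bidomain Allen--Cahn equation. It is shown that a $T$-periodic current of \emph{arbitrary size} produces a strong $T$-periodic solution in \emph{every} space dimension, and that a generic current produces a finite, odd number of them. For the Aliev--Panfilov model the recovery rate is assumed to satisfy $d\ge1$; for each $d<1$ the a priori bounds fail. The main tool is a monotonicity formula for the bidomain system, which takes the place of the maximum principle.
\end{abstract}
\maketitle

\section{Introduction}

The propagation of electrical signals in cardiac tissue is commonly modeled by the bidomain system
\begin{equation}\tag{BDE}\label{BDE}
\left\{\begin{aligned}
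\partial_tu+F(u,w)-\nabla\cdot(\sigma_i\nabla u_i)&=I_i&&\text{in }\IR\times\Omega,\\
\partial_tu+F(u,w)+\nabla\cdot(\sigma_e\nabla u_e)&=-I_e&&\text{in }\IR\times\Omega,\\
\partial_tw+G(u,w)&=0&&\text{in }\IR\times\Omega,\\
\sigma_i\nabla u_i\cdot\nu=\sigma_e\nabla u_e\cdot\nu&=0&&\text{on }\IR\times\partial\Omega,
\end{aligned}\right.
\end{equation}
see \cite{CPS}. The unknowns are the intra- and extracellular potentials $u_i$ and $u_e$, with difference $u=u_i-u_e$, and the gating variable $w$. The matrices $\sigma_i,\sigma_e$ are the conductivities, $\nu$ is the outer normal of $\Omega\subset\IR^n$, and $I_i,I_e$ are applied currents, which will be $T$-periodic in time. We treat the ionic models
\begin{align*}
F&=u(u-a)(u-1)+w,&G&=bw-cu&&\text{(FitzHugh--Nagumo)},\\
F&=ku(u-a)(u-1)+uw,&G&=ku(u-1-a)+dw&&\text{(Aliev--Panfilov)},\\
F&=bu(u-a)(u-1)+uw,&G&=dw-cu&&\text{(Rogers--McCulloch)},
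\end{align*}
where $0<a<1$ and $b,c,d,k>0$, and the Allen--Cahn nonlinearity $F=u^3-u$.

The initial value problem was solved by variational methods by Colli Franzone and Savar\'e \cite{CS} and, for more detailed ionic models, by Veneroni \cite{Ve}. Bourgault, Coudi\`ere, and Pierre \cite{BCP} reduced the first two equations to a single one governed by the nonlocal bidomain operator $A$. Giga and Kajiwara \cite{GK} proved resolvent estimates for $A$ in $\L^q$ and $\L^\infty$. Hieber and Pr\"uss established maximal regularity \cite{HP2} and global strong well-posedness of the FitzHugh--Nagumo system for $n\le4$ \cite{HP1}.

Strong periodic solutions were first constructed by Hieber, Kajiwara, Kress, and Tolksdorf \cite{HKKT}. They showed, for all four models and all $n\ge2$, that a \emph{small} current produces a unique solution near a stable equilibrium, in a maximal regularity class built on real interpolation spaces. For large currents and $n=2,3$, Giga, Kajiwara, and Kress \cite{GKK} obtained weak periodic solutions for the three ionic models; their condition on the Aliev--Panfilov model reads $d>1$ in our notation. For the FitzHugh--Nagumo model they proved that these solutions are strong in the $\L^2$-sense, and they left the other two models open. See also \cite{Kr}, and \cite{FFG} for a model coupled to the torso.

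The purpose of this article is to remove the smallness condition from the existence theorems of \cite{HKKT}, in the same solution class, in every dimension, and for a larger set of exponents. Uniqueness cannot be expected for large solutions, as the three constant solutions of the unforced Allen--Cahn equation show. We prove instead that the solution set is compact, and generically finite. For the Aliev--Panfilov model we need $d\ge1$. Compactness fails for every $d<1$, and we do not decide whether solutions exist for all large currents in that range. For the other three models we also obtain a sup-norm bound with the optimal exponent, and strong solutions for all currents in $\L^\ell$, $4/3\le\ell<\infty$.

Let us describe the strategy. The difficulty is to bound $u$ pointwise: the cubic term is energy-supercritical for $n\ge5$, and $A$ has no maximum principle. We start from the observation that the vector $(u^2,u_i^2,u_e^2)$ always lies in a fixed convex cone of $\IR^3$. For constant conductivities we average it against the Gaussian kernels of the two diffusions, run for independent times. This produces a vector field on $\IR^3$ with nonnegative divergence and values in the cone. Its flux through the cross sections of the cone is therefore monotone, and the loss of scaling in this formula does not depend on $n$. A Liouville theorem follows, and a blow-up argument turns it into an a priori bound. In the Aliev--Panfilov model the term $uw$ is as strong as $u^3$, and it is controlled by an additional Morrey estimate. Degree theory then gives existence.

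Gaussian weights in monotonicity formulas go back to \cite{GKo,Str}, and the flux argument is modeled on the energy inequality for the wave equation. The blow-up method is due to Gidas and Spruck \cite{GS} and was applied to the linear bidomain system in \cite{GK}. The proof of generic finiteness follows Foias and Temam \cite{FT}.

Section~\ref{S2} recalls the linear theory and Section~\ref{S3} states the results. Section~\ref{S4} contains the monotonicity formula and the Liouville theorem. In Section~\ref{S5} we prove an existence theorem for a class of semilinear equations, which is applied to the four models in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

Throughout, $n\ge2$, $\Omega\subset\IR^n$ is a bounded $\C^2$-domain, and $T>0$. We put $\IT=\IR/T\mathbb Z$ and $Q=\IT\times\Omega$. The norms of $\L^\ell(Q)$ and $\L^\alpha(\IT;\L^\beta(\Omega))$ are written $\|\cdot\|_\ell$ and $\|\cdot\|_{\alpha,\beta}$. Data and solutions are real-valued, and the index $j$ ranges over $\{i,e\}$.

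\begin{assE}
The matrices $\sigma_j\in\C^1(\overline\Omega;\IR^{n\times n})$ are symmetric and uniformly positive definite. For each $x\in\partial\Omega$, the normal $\nu(x)$ is an eigenvector of $\sigma_i(x)$ and of $\sigma_e(x)$.
\end{assE}

This is the hypothesis of \cite{GK,HKKT}; the last condition says that both conormal boundary conditions are equivalent to $\nabla u\cdot\nu=0$. For $1<q<\infty$ let $D(A)=\{u\in\W^{2,q}(\Omega):\nabla u\cdot\nu=0\text{ on }\partial\Omega\}$. Let $P_{av}$ subtract the mean value, and let $A_j=-\nabla\cdot\sigma_j\nabla$ act on $P_{av}D(A)$. On $D(A)$ define
\[
A=A_i(A_i+A_e)^{-1}A_eP_{av},\qquad R=-(A_i+A_e)^{-1}A_iP_{av}.
\]
If $v\in D(A)$, $v_e=Rv$, and $v_i=v+v_e$, then for all Lipschitz functions $\varphi$
\begin{equation}\label{weak}
\int_\Omega Av\,\varphi\d x=\int_\Omega\sigma_i\nabla v_i\cdot\nabla\varphi\d x=-\int_\Omega\sigma_e\nabla v_e\cdot\nabla\varphi\d x .
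\end{equation}
If $I_i+I_e$ has spatial mean zero, the first two equations of \eqref{BDE} and the boundary conditions reduce to $\partial_tu+Au+F(u,w)=I$, where $I=I_i-A_i(A_i+A_e)^{-1}(I_i+I_e)$, see \cite{BCP,GK}. As in \cite{HKKT}, we regard $I$ as the datum.

\begin{proposition}[{\cite[Theorems 2.3, 4.7, and 4.9]{GK}}]\label{GK}
Let Assumption E hold.
\begin{enumerate}
\item[a)] For $1<q<\infty$, the operator $-A$ generates a bounded analytic semigroup on $\L^q(\Omega)$, and its graph norm is equivalent to the $\W^{2,q}$-norm.
\item[b)] For $\vartheta\in(\pi/2,\pi)$ there are $C,\lambda_0>0$ such that, for $|\arg\lambda|<\vartheta$, $|\lambda|>\lambda_0$, and $f\in\L^\infty(\Omega)$, the function $v=(\lambda+A)^{-1}f$ satisfies
\[
|\lambda|\|v\|_{\L^\infty}+|\lambda|^{1/2}\big(\|\nabla v\|_{\L^\infty}+\|\nabla Rv\|_{\L^\infty}\big)\le C\|f\|_{\L^\infty}.
\]
\end{enumerate}
\end{proposition}

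For $0<\theta<1/2$ and $1<p<\infty$ we have $D_A(\theta,p):=(\L^q(\Omega),D(A))_{\theta,p}=\B^{2\theta}_{q,p}(\Omega)$. The data and solution spaces of \cite{HKKT} are
\begin{gather*}
\IF_A=\L^p(\IT;D_A(\theta,p)),\qquad \IE_w=\W^{1,p}(\IT;D_A(\theta,p)),\\
\IE_A=\{u\in\IE_w:Au\in\IF_A\},\qquad\IE=\IE_A\times\IE_w .
\end{gather*}
For $\mu>0$ and periodic $f$ put
\[
K_\mu f(t)=\int_0^\infty\e^{-\mu\tau}\e^{-\tau A}f(t-\tau)\d\tau,\qquad J_\mu f(t)=\int_0^\infty\e^{-\mu\tau}f(t-\tau)\d\tau .
\]
Then $J_\mu$ is the inverse of $\partial_t+\mu:\IE_w\to\IF_A$.

\begin{proposition}\label{MR}
Let Assumption E hold and let $\mu>0$.
\begin{enumerate}
\item[a)] The operator $\partial_t+A+\mu:\IE_A\to\IF_A$ is an isomorphism with inverse $K_\mu$.
\item[b)] For $1<\ell<\infty$, $K_\mu$ is bounded from $\L^\ell(Q)$ to $\W^{1,\ell}(\IT;\L^\ell(\Omega))\cap\L^\ell(\IT;\W^{2,\ell}(\Omega))$.
\end{enumerate}
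\end{proposition}

Part a) is the periodic Da Prato--Grisvard theorem of \cite{HKKT}. Part b) is the maximal regularity of $A$ from \cite{HP2}, transferred to the periodic problem by \cite{AB}; it is used only for Theorem~\ref{Test}~b).

\section{Main results for the four models}\label{S3}

\begin{assP}
The exponents $1<p,q<\infty$ and $0<\theta<1/2$ satisfy
\[
\frac1p+\frac n{2q}<1+\theta .
\]
\end{assP}

This includes the range $q>n$, $1/p+n/(2q)\le3/4$ of \cite{HKKT}. As there, the ionic models carry a parameter $\eps>0$, and a \emph{strong $T$-periodic solution} is a solution in $\IE$ (in $\IE_A$ for the Allen--Cahn equation). We say that a periodic problem is \emph{solvable in the large} if the following two statements hold.
\begin{enumerate}
\item[(S1)] For every $I\in\IF_A$, the set of strong $T$-periodic solutions is nonempty and compact. The solutions are bounded in the solution space and in $\L^\infty(Q)$, uniformly for $I$ in bounded subsets of $\IF_A$.
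\item[(S2)] For all $I$ in an open and dense subset of $\IF_A$, the number of strong $T$-periodic solutions is finite and odd.
\end{enumerate}
In all theorems of this section, $n\ge2$ and $T>0$ are arbitrary and Assumptions E and P are in force.

\subsection{The periodic bidomain FitzHugh--Nagumo model}
Consider in $Q$
\begin{equation}\label{FN}
\partial_tu+\eps Au=I-\tfrac1\eps[u(u-a)(u-1)+w],\qquad\partial_tw=cu-bw .
\end{equation}

\begin{theorem}\label{TFN}
For all $0<a<1$ and $b,c,\eps>0$, problem \eqref{FN} is solvable in the large.
\end{theorem}

\subsection{The periodic bidomain Aliev--Panfilov model}
Consider in $Q$
\begin{equation}\label{AP}
\partial_tu+\eps Au=I-\tfrac1\eps[ku(u-a)(u-1)+uw],\qquad\partial_tw=-ku(u-1-a)-dw .
\end{equation}

\begin{theorem}\label{TAP}
Let $0<a<1$ and $k,\eps>0$.
\begin{enumerate}
\item[a)] If $d\ge1$, problem \eqref{AP} is solvable in the large.
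\item[b)] Let $0<d<1$. Suppose that $n\le3$, or that $\Omega$ is a spherical shell and $\sigma_i=\sigma_e=\mathrm{Id}$. Then there is a constant current $I$ for which the set of strong $T$-periodic solutions is unbounded in $\L^\infty(Q)$ and in $\IE$.
\end{enumerate}
\end{theorem}

\subsection{The periodic bidomain Rogers--McCulloch model}
Consider in $Q$
\begin{equation}\label{RM}
\partial_tu+\eps Au=I-\tfrac1\eps[bu(u-a)(u-1)+uw],\qquad\partial_tw=cu-dw .
\end{equation}

\begin{theorem}\label{TRM}
For all $0<a<1$ and $b,c,d,\eps>0$, problem \eqref{RM} is solvable in the large.
\end{theorem}

\subsection{The periodic bidomain Allen--Cahn equation}
Consider in $Q$
\begin{equation}\label{AC}
\partial_tu+Au=I+u-u^3 .
\end{equation}

\begin{theorem}\label{TAC}
Problem \eqref{AC} is solvable in the large.
\end{theorem}

\subsection{Explicit bounds and rough currents}

\begin{theorem}\label{Test}
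Consider one of the problems \eqref{FN}, \eqref{RM}, \eqref{AC}.
\begin{enumerate}
\item[a)] Let $\alpha,\beta\in(1,\infty]$ satisfy $1/\alpha+n/(2\beta)<1$, and put $\gamma=3-2/\alpha-n/\beta$. There is $C$ such that, for all $I\in\IF_A$, every strong $T$-periodic solution satisfies
\[
\|u\|_\infty\le C(1+\|I\|_{\alpha,\beta})^{1/\gamma}.
\]
\item[b)] Let $4/3\le\ell<\infty$. There is $C$ such that for every $I\in\L^\ell(Q)$ the equations have an almost everywhere solution with $u\in\W^{1,\ell}(\IT;\L^\ell(\Omega))\cap\L^\ell(\IT;D(A))$, $w\in\W^{1,\ell}(\IT;\L^\ell(\Omega))$, and
\[
\|\partial_tu\|_\ell+\|\nabla^2u\|_\ell+\|u^3\|_\ell\le C(1+\|I\|_\ell).
\]
Here $D(A)$ is the domain of $A$ in $\L^\ell(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $1/\gamma$ cannot be lowered when $\alpha,\beta<\infty$. Let $x_0\in\Omega$, $0\ne\phi\in\C_c^\infty(\IR^{1+n})$, and let $u$ be the periodic extension of $\lambda\phi(\lambda^2t,\lambda(x-x_0))$ for large $\lambda$. Solve the second equation for $w$ and define $I$ by the first. Then $\|u\|_\infty=\lambda\|\phi\|_{\L^\infty}$ and $\|I\|_{\alpha,\beta}=O(\lambda^\gamma)$. Replacing $u$ by $\e^{-\tau A}u$ with a small $\tau=\tau(\lambda)>0$ preserves these orders and gives $u\in\IE_A$.
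\end{remark}

\section{A monotonicity formula and a Liouville theorem}\label{S4}

In this section $\sigma_i,\sigma_e$ are constant, symmetric, positive definite matrices and $L_j=\nabla\cdot\sigma_j\nabla$. We call a pair $(v_i,v_e)$ of measurable functions on $\IR\times\IR^n$ \emph{admissible} if $|v_j|\le C(1+|x|)$ and $|\nabla v_j|\le C$ for some $C$. We write $v=v_i-v_e$ and consider, in the sense of distributions,
\begin{equation}\label{lin}
\partial_tv+Vv=L_iv_i=-L_ev_e,\qquad 0\le V\in\L^\infty(\IR\times\IR^n).
\end{equation}
Subtracting from $v_i$ and $v_e$ the same affine function of $x$, with bounded measurable coefficients depending on $t$, preserves \eqref{lin} and admissibility. Admissible solutions satisfy
\begin{equation}\label{id}
L_i(v_i^2)+L_e(v_e^2)-\partial_t(v^2)=2Vv^2+2\sum_j\sigma_j\nabla v_j\cdot\nabla v_j\ge0 .
\end{equation}
To see this, mollify \eqref{lin} in $(t,x)$, use $v(\partial_tv+Vv)=v_iL_iv_i+v_eL_ev_e$ for the mollified terms, and pass to the limit.

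For $\xi_1,\xi_2\ge0$ with $\xi_1+\xi_2>0$, let $\Gamma(\xi_1,\xi_2,\cdot)$ be the Gaussian kernel of $\exp(\xi_1L_i+\xi_2L_e)$. Then $\partial_{\xi_1}\Gamma=L_i\Gamma$, $\partial_{\xi_2}\Gamma=L_e\Gamma$, and, with $\tau=\xi_1+\xi_2$,
\begin{equation}\label{gauss}
\Gamma\ge C^{-1}\tau^{-n/2}\e^{-C|x|^2/\tau},\qquad\Gamma+\tau^{1/2}|\nabla\Gamma|\le C\tau^{-n/2}\e^{-|x|^2/(C\tau)} .
\end{equation}
For $\xi=(\xi_0,\xi_1,\xi_2)$ define the vector field
\[
Y(\xi)=(Y_0,Y_1,Y_2)(\xi)=\int_{\IR^n}(v^2,v_i^2,v_e^2)(-\xi_0,x)\,\Gamma(\xi_1,\xi_2,x)\d x .
\]
Finally, consider the circular cone and its cross sections
\[
\cC=\{\xi\in\IR^3:\xi_0+\xi_1+\xi_2\ge\sqrt2\,|\xi|\},\qquad D_\rho=\{\xi\in\cC:\xi_0+\xi_1+\xi_2=\rho^2\}.
\]
The disc $D_\rho$ is inscribed in the triangle with vertices $\rho^2e_0,\rho^2e_1,\rho^2e_2$. In particular, each coordinate of $\xi\in D_\rho$ lies in $[0,2\rho^2/3]$, and $\xi_1+\xi_2\ge\rho^2/3$.

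\begin{lemma}[Monotonicity formula]\label{mono}
Let $(v_i,v_e)$ be an admissible solution of \eqref{lin}.
\begin{enumerate}
\item[a)] The function $\Phi(\rho)=\int_{D_\rho}(Y_0+Y_1+Y_2)\d S$ is nondecreasing on $(0,\infty)$.
\item[b)] If $v_i,v_e$ do not depend on $t$, then $\Psi(\rho)=\int_0^{\rho^2}(Y_1+Y_2)(0,\tau,\rho^2-\tau)\d\tau$ is nondecreasing on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $v=v_i-v_e$, we have the algebraic identity
\[
(v^2+v_i^2+v_e^2)^2=2(v^4+v_i^4+v_e^4).
\]
Thus $(v^2,v_i^2,v_e^2)$ takes values in $\cC$, and so does $Y$, because $\cC$ is a closed convex cone. Testing \eqref{id} with $\Gamma$ gives $\operatorname{div}_\xi Y\ge0$. Both properties persist if $Y$ is mollified in $\xi_0$, and the corresponding functions $\Phi$ converge pointwise. Hence we may assume that $Y$ is smooth.

Apply the divergence theorem on the part of $\cC$ between $D_{\rho_1}$ and $D_{\rho_2}$, where $\rho_1<\rho_2$. At a point of the lateral boundary, the tangent plane passes through the origin and supports $\cC$. Therefore $Y\cdot N\le0$ for the outer normal $N$ there, and
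\[
0\le\int\operatorname{div}Y\d\xi\le3^{-1/2}\big(\Phi(\rho_2)-\Phi(\rho_1)\big).
\]

b) Now $(Y_1,Y_2)$ has nonnegative divergence in $(\xi_1,\xi_2)$ and takes values in the quadrant $[0,\infty)^2$. The same argument applies with this quadrant in place of $\cC$.
\end{proof}

\begin{theorem}[Liouville theorem]\label{Liou}
Let $\kappa>0$. If $(u_i,u_e)$ is admissible, $u=u_i-u_e$ is bounded, and
\[
\partial_tu+\kappa u^3=L_iu_i=-L_eu_e\quad\text{in }\IR\times\IR^n,
\]
then $u=0$.
\end{theorem}

\begin{proof}
We use the translation invariant norms
\[
N_\rho(f)=\sup_{(t,x)}\Big(\fint_{t-\rho^2}^{t+\rho^2}\fint_{B_\rho(x)}|f|^2\Big)^{1/2}.
\]
By covering, the mean of $|f|^2$ over a cylinder of radius at least $\rho$ and length at least $\rho^2$ is at most $CN_\rho(f)^2$. Testing \eqref{id} with a cut-off function gives, for admissible solutions of \eqref{lin},
\begin{equation}\label{cacc}
\int_{t-\rho^2}^{t+\rho^2}\int_{B_\rho(x)}\Big(Vv^2+\sum_j|\nabla v_j|^2\Big)\le\frac C{\rho^2}\int_{t-4\rho^2}^{t+4\rho^2}\int_{B_{2\rho}(x)}\sum_jv_j^2 .
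\end{equation}
The pair $(u_i,u_e)$ solves \eqref{lin} with $V=\kappa u^2$. Its difference with any translate also solves \eqref{lin}, with $V=\kappa(u^2+u\tilde u+\tilde u^2)\ge0$, where $\tilde u$ is the translate of $u$.

\textbf{Step 1: Normalization of $u_e$.}
Let $R_0$ be the Fourier multiplier with symbol $-\sigma_i\zeta\cdot\zeta/((\sigma_i+\sigma_e)\zeta\cdot\zeta)$. It is a Calder\'on--Zygmund operator with a kernel that is smooth off the origin. For $f\in\L^\infty(\IR^n)$, the function $R_0f$ is defined up to a constant, which we fix by requiring mean zero on $B_1(0)$. It satisfies $(L_i+L_e)R_0f=-L_if$ and, for every ball $B$,
\begin{equation}\label{CZ}
\Big(\fint_B|R_0f-(R_0f)_B|^2\Big)^{1/2}\le C\sum_{l\ge1}2^{-l}\Big(\fint_{2^lB}|f|^2\Big)^{1/2},
\end{equation}
where $(\cdot)_B$ denotes the mean. This is the usual $\L^\infty$--BMO estimate \cite[Chapter IV]{St}: use $\L^2$-boundedness for $f1_{2B}$ and the bound $C|x|^{-n-1}$ on the gradient of the kernel for the rest.

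For almost every $t$, the function $u_e(t)-R_0u(t)$ is annihilated by $L_i+L_e$, and its quadratic mean over $B_\rho(0)$ is $O(1+\rho)$, uniformly in $t$. Hence it is affine, with coefficients bounded in $t$. Subtracting it from $u_i$ and $u_e$, we may assume that $u_e=R_0u$.

Let $f$ be bounded on $\IR\times\IR^n$, let $B$ be a ball of radius $\rho$, and let $J$ be an interval of length at least $\rho^2$. Take the $\L^2(J)$-norm in \eqref{CZ} for the balls $B,2B,\dots,2^lB$ and add the differences of consecutive means. This gives
\begin{equation}\label{CZ2}
\Big(\fint_J\fint_{2^lB}|R_0f-(R_0f)_B|^2\Big)^{1/2}\le C(1+l)N_\rho(f),\qquad l\ge0 .
\end{equation}

\textbf{Step 2: Decay.}
Apply \eqref{cacc} to $(u_i,u_e)$ after subtracting the mean of $u_e(t)$ over $B_\rho(x)$. By \eqref{CZ2},
\[
N_\rho(u^2)+\sum_jN_\rho(\nabla u_j)\le C\rho^{-1}N_\rho(u).
\]
Since $N_\rho(u)^2\le N_\rho(u^2)$, it follows that
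\begin{equation}\label{dec}
N_\rho(u)\le C\rho^{-1},\qquad N_\rho(u^2)+\sum_jN_\rho(\nabla u_j)\le C\rho^{-2}.
\end{equation}
Applying \eqref{cacc} to spatial difference quotients yields $N_\rho(\nabla^2u_j)\le C\rho^{-3}$. In particular, $\partial_tu=L_iu_i-\kappa u^3$ is locally square integrable, and
\[
(\partial_tu)^2+\tfrac\kappa2\,\partial_t(u^4)\le(L_iu_i)^2 .
\]
Integrating against a cut-off function in time on the scale $\rho^2$, we obtain
\begin{equation}\label{dect}
N_\rho(\partial_tu)^2\le CN_\rho(\nabla^2u_i)^2+C\rho^{-2}N_\rho(u^2)^2\le C\rho^{-6}.
\end{equation}

\textbf{Step 3: $u$ does not depend on $t$.}
Fix $h\in\IR$ and let $v=u(\cdot+h,\cdot)-u$. Given $\rho\ge1$, put $v_e=R_0v-(R_0v)_{B_\rho(0)}$ and $v_i=v+v_e$. This is an admissible solution of \eqref{lin}. The chords of $D_\rho$ have length at most $C\rho^2$. Hence \eqref{gauss}, \eqref{CZ2}, and \eqref{dect} give
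\[
\Phi(\rho)\le C\rho^{2-n}\int_{-\rho^2}^0\int_{\IR^n}\e^{-|x|^2/(C\rho^2)}\sum_jv_j^2\d x\d t\le C\rho^4N_\rho(v)^2\le Ch^2\rho^{-2}.
\]
By Lemma~\ref{mono}~a), $\int_{D_1}Y_0\d S\le\Phi(1)\le Ch^2\rho^{-2}$. The left-hand side involves only $v$, so it does not depend on $\rho$ and must vanish. Thus $v=0$ for $-2/3<t<0$, and for all $t$ by translation. So $u$, and with it $u_e=R_0u$ and $u_i$, is independent of $t$.

\textbf{Step 4: Conclusion.}
For $h\in\IR^n$ let $v_j=u_j(\cdot+h)-u_j$. By \eqref{gauss} and \eqref{dec},
\[
\Psi(\rho)\le C\rho^2\sum_jN_\rho(v_j)^2\le C|h|^2\rho^{-2}.
\]
Lemma~\ref{mono}~b) shows that $\Psi=0$, hence $v_j=0$. So $u$ is constant, and $u=0$ by \eqref{dec}.
\end{proof}

\section{Time periodic solutions for semilinear equations with large forces}\label{S5}

Assumptions E and P hold from now on. By the Sobolev embedding for Besov spaces, there is $r\in[q,\infty)$ with
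\[
D_A(\theta,p)\hookrightarrow\L^r(\Omega)\qquad\text{and}\qquad\frac1p+\frac n{2r}<1 .
\]

\subsection{Linear estimates}
Let $\IX=\C(\overline Q)\cap\IF_A$. Since $0<2\theta<1$, the norm of $\B^{2\theta}_{q,p}(\Omega)$ can be expressed by first differences. Consequently, $\IX$ is a Banach algebra, and truncation maps $\IF_A$ into itself. Moreover, $J_\mu$ is bounded on $\IX$.

\begin{lemma}\label{Llin}
There is $\mu_0\ge1$ such that the following holds for $\mu\ge\mu_0$ and $f\in\IF_A$, with constants independent of $\mu$ and $f$.
\begin{enumerate}
\item[a)] $\|K_\mu f\|_\infty\le C\mu^{-1+1/\alpha+n/(2\beta)}\|f\|_{\alpha,\beta}$ if $\alpha,\beta\in(1,\infty]$ and $1/\alpha+n/(2\beta)<1$.
\item[b)] $\|\nabla K_\mu f\|_\infty+\|\nabla RK_\mu f\|_\infty\le C\mu^{-1/2}\|f\|_\infty$.
\item[c)] $K_1:\IF_A\to\IX$ is compact, and $\|K_1f\|_{\IF_A}\le C\|f\|_{p,q}$.
\end{enumerate}
\end{lemma}

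\begin{proof}
For $n/2<\beta<\infty$, Proposition~\ref{GK}~a) and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{sg}
\|\e^{-\tau A}g\|_{\L^\infty}\le C(1+\tau^{-n/(2\beta)})\|g\|_{\L^\beta}.
\end{equation}
Proposition~\ref{GK}~b) and the Dunford integral give, for some $\omega>0$,
\[
\|\e^{-\tau A}g\|_{\L^\infty}+\tau^{1/2}\big(\|\nabla\e^{-\tau A}g\|_{\L^\infty}+\|\nabla R\e^{-\tau A}g\|_{\L^\infty}\big)\le C\e^{\omega\tau}\|g\|_{\L^\infty}.
\]
Take $\mu_0=1+2\omega$. Then a) follows from H\"older's inequality on each period. Integration in $\tau$ gives b), first for $\e^{-\eta A}K_\mu f$ with $\eta>0$, where the integral converges in $D(A)$, and then in the limit $\eta\to0$.

The estimate in c) holds because $\e^{-\tau A}:\L^q(\Omega)\to D_A(\theta,p)$ has norm at most $C(1+\tau^{-\theta})$. The embedding $\IE_A\hookrightarrow\IF_A$ is compact by the Aubin--Lions lemma. Finally, the part $\tau>\eta$ of the integral defining $K_1f$ equals $\e^{-\eta}\e^{-\eta A}(K_1f)(\cdot-\eta)$. By analyticity and repeated Sobolev embeddings, this operator maps $\IF_A$ boundedly into $\W^{1,p}(\IT;\C^1(\overline\Omega))$, hence compactly into $\C(\overline Q)$. By \eqref{sg} with $\beta=r$, the remaining part tends to zero in the operator norm from $\IF_A$ to $\L^\infty(Q)$ as $\eta\to0$.
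\end{proof}

\subsection{A priori estimates}
Fix $\kappa>0$. For $s\in[0,1]$ and $I\in\IF_A$ we consider
\begin{equation}\label{PE}
\partial_tu+Au+\cF_s(u)=I,\quad u\in\IE_A,\qquad\text{where }\cF_s(u)=u+\kappa u^3+s\,\cG(u).
\end{equation}

\begin{assN}
The map $\cG:\IX\to\IX$ is a continuous polynomial, and one of the following two conditions holds.
\begin{enumerate}
\item[(N1)] $\|\cG(u)\|_\infty\le C(1+\|u\|_\infty)^2$ for all $u\in\IX$.
\item[(N2)] There are $m\in\IR$, $\eta\in(0,1]$, and $c_0,C>0$ such that, for all $u,z\in\IX$ with $\|z\|_\infty\le\eta$ and all $x\in\overline\Omega$,
\begin{gather}
\sup_t|\cG(u)(t,x)|\le C(1+\|u\|_\infty)^2+C\|u\|_\infty\int_\IT u(t,x)^2\d t,\label{N2a}\\
\int_\IT\big[\cF_1(u)(u-z-m)\big](t,x)\d t\ge c_0\int_\IT u(t,x)^2\d t-C.\label{N2b}
\end{gather}
\end{enumerate}
\end{assN}

Inequality \eqref{N2b} clearly holds for $\cF_0$. Since $\cF_s=s\cF_1+(1-s)\cF_0$, it then holds for all $\cF_s$ with uniform constants.

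Let $u$ solve \eqref{PE} and let $\mu\ge\mu_0$. We split off the force by setting
\[
z=K_\mu I,\qquad v=u-z,\qquad v_e=Rv,\qquad v_i=v+v_e .
\]
Then $v=K_\mu(\mu u-\cF_s(u))$, so that Lemma~\ref{Llin}~b) gives
\begin{equation}\label{grad}
\|\nabla v_j\|_\infty\le C\mu^{-1/2}\|\mu u-\cF_s(u)\|_\infty .
\end{equation}
By \eqref{weak}, for almost every $t$ and all Lipschitz functions $\varphi$,
\begin{equation}\label{veq}
\int_\Omega(\partial_tv+\cF_s(u)-\mu z)\varphi\d x=-\int_\Omega\sigma_i\nabla v_i\cdot\nabla\varphi\d x=\int_\Omega\sigma_e\nabla v_e\cdot\nabla\varphi\d x .
\end{equation}

\begin{lemma}[Morrey estimate]\label{Morrey}
Assume \textup{(N2)}. There is $\delta>0$ such that for each $\Lambda>0$ there is $C$ with
\[
\int_\IT\int_{\Omega\cap B_\rho(x)}u^2\le C\rho^{n-2+\delta}\qquad(x\in\overline\Omega,\ 0<\rho\le1)
\]
for all solutions of \eqref{PE} with $s\in[0,1]$ and $\|I\|_{\IF_A}\le\Lambda$.
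\end{lemma}

\begin{proof}
\textbf{Step 1: Energy inequality.}
By Lemma~\ref{Llin}~a) with $(\alpha,\beta)=(p,r)$, we can fix $\mu=\mu(\Lambda)$ such that $\|z\|_\infty\le\eta$. In this proof we replace $v_i$ by $v_i-m$, so that $v_i-v_e=u-z-m$. Let $\varphi=\varphi(x)\ge0$ be Lipschitz. Test the identity for $v_i$ in \eqref{veq} with $\varphi v_i$ and the one for $v_e$ with $\varphi v_e$, subtract, and integrate over $\IT$. The time derivative drops out. Using \eqref{N2b} for $\cF_s$ and absorbing the term with $\mu z$, we find
\begin{equation}\label{en}
\sum_j\int_Q\sigma_j\nabla v_j\cdot\nabla(\varphi v_j)+C^{-1}\int_Q\varphi u^2\le C\int_\Omega\varphi .
\end{equation}
Take $\varphi=1$ and use Poincar\'e's inequality for $v_e$, which has mean zero. This bounds $v_i$ and $v_e$ in $\L^2(\IT;\W^{1,2}(\Omega))$. As $u^2\le C(1+v_i^2+v_e^2)$, it suffices to prove the assertion for $v_i$ and $v_e$. If $n\le3$, it follows with $\delta=1$ from $\W^{1,2}(\Omega)\hookrightarrow\L^6(\Omega)$ and H\"older's inequality. Let $n\ge4$ from now on.

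\textbf{Step 2: A common supersolution.}
Fix $\bar x\in\overline\Omega$, and define $L_j$ and $\Gamma$ as in Section~\ref{S4} with the matrices $\sigma_j(\bar x)$. For $0<\delta\le1$ put
\[
\psi(y)=\int_{\rho^2}^\infty\int_{\rho^2}^\infty(\xi_1+\xi_2)^{-\delta/2}\,\Gamma(\xi_1,\xi_2,y)\d\xi_1\d\xi_2,\qquad\varrho=\rho+|y| .
\]
The integral $\int_{2\rho^2}^\infty\tau^{-1-\lambda}\e^{-c|y|^2/\tau}\d\tau$ is comparable to $\varrho^{-2\lambda}$, locally uniformly in $\lambda,c>0$. Since $n+\delta>4$, \eqref{gauss} therefore gives, with $C$ depending on $\delta$ but not on $\rho$,
\begin{equation}\label{psi}
C^{-1}\varrho^{4-n-\delta}\le\psi\le C\varrho^{4-n-\delta},\qquad|\nabla\psi|\le C\varrho^{3-n-\delta}.
\end{equation}
Using $L_i\Gamma=\partial_{\xi_1}\Gamma$ and integrating by parts, we get
\begin{align*}
-L_i\psi&=\int_{\rho^2}^\infty(\rho^2+\xi_2)^{-\delta/2}\Gamma(\rho^2,\xi_2,y)\d\xi_2-\frac\delta2\int_{\rho^2}^\infty\!\int_{\rho^2}^\infty(\xi_1+\xi_2)^{-1-\delta/2}\,\Gamma\d\xi_1\d\xi_2\\
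&\ge(c_1-C_1\delta)\varrho^{2-n-\delta}.
\end{align*}
Here $c_1,C_1>0$ depend only on $n$ and the ellipticity constants, because the exponent $\lambda=(n+\delta)/2-1$ stays in $[1,n/2]$. The same estimate holds for $L_e$. We fix $\delta$ with $C_1\delta\le c_1/2$.

\textbf{Step 3: Localization.}
If $\bar x\in\Omega$, let $y=x-\bar x$. If $\bar x\in\partial\Omega$, choose Cartesian coordinates centered at $\bar x$ in which $\Omega$ is locally $\{x_n>g(x')\}$ with $\nabla g(0)=0$. Put $y=(x',x_n-g(x'))$ and extend $v_j$ evenly across $\{y_n=0\}$. This change of variables preserves volume and its differential at $\bar x$ is the identity. By Assumption E, the reflection commutes with $\sigma_j(\bar x)$. In both cases we obtain bounded measurable matrices $\tilde\sigma_j$ on a ball $B_{2\rho_0}(0)$, with $\tilde\sigma_j(y)\to\sigma_j(\bar x)$ as $y\to0$, such that by \eqref{en}
\[
\sum_j\iint\tilde\sigma_j\nabla v_j\cdot\nabla(\varphi v_j)\d y\d t\le C\int\varphi\d y
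\]
for all Lipschitz $\varphi\ge0$ supported in this ball.

Let $\chi\in\C_c^\infty(B_{2\rho_0}(0))$ equal $1$ on $B_{\rho_0}(0)$, and put $f_j=\chi v_j$. Center $\psi$ and $\varrho$ at any $y_0\in B_{\rho_0/2}(0)$. We have
\[
\tilde\sigma_j\nabla f_j\cdot\nabla(\psi f_j)=\tilde\sigma_j\nabla v_j\cdot\nabla(\chi^2\psi v_j)+v_j^2\,\tilde\sigma_j\nabla\chi\cdot\nabla(\chi\psi).
\]
By \eqref{psi}, $\int\chi^2\psi$ is bounded, and $\psi$ and $\nabla\psi$ are bounded on the support of $\nabla\chi$, uniformly in $\rho$ and $y_0$. Taking $\varphi=\chi^2\psi$ and using Step 1, we obtain
\begin{align*}
C&\ge\sum_j\iint\tilde\sigma_j\nabla f_j\cdot\nabla(\psi f_j)\\
&=\sum_j\iint\Big(\psi\,\tilde\sigma_j\nabla f_j\cdot\nabla f_j-\tfrac12f_j^2L_j\psi+f_j\big(\tilde\sigma_j-\sigma_j(\bar x)\big)\nabla f_j\cdot\nabla\psi\Big).
\end{align*}
By Step 2, the first two terms dominate a multiple of $\varrho^{4-n-\delta}|\nabla f_j|^2+\varrho^{2-n-\delta}f_j^2$. The third is at most $C|\tilde\sigma_j-\sigma_j(\bar x)|\varrho^{3-n-\delta}|f_j||\nabla f_j|$ in modulus, so it is absorbed if $\rho_0=\rho_0(\bar x)$ is small. Thus $\iint\varrho^{2-n-\delta}f_j^2\le C$. For $\rho\le\rho_0/2$ this gives $\int_\IT\int_{B_\rho(y_0)}v_j^2\le C\rho^{n-2+\delta}$. A finite covering of $\overline\Omega$ gives the assertion for small $\rho$, and Step 1 gives it for the remaining radii.
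\end{proof}

\begin{proposition}\label{apriori}
The following bounds hold for all solutions of \eqref{PE}, uniformly in $s\in[0,1]$.
\begin{enumerate}
\item[a)] Under \textup{(N1)}, $\|u\|_\infty^\gamma\le C(1+\|I\|_{\alpha,\beta})$ for $\alpha,\beta,\gamma$ as in Theorem~\ref{Test}~a).
\item[b)] Under \textup{(N1)} or \textup{(N2)}, $\|u\|_\infty\le C(\Lambda)$ whenever $\|I\|_{\IF_A}\le\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (N1), b) follows from a) with $(\alpha,\beta)=(p,r)$. Suppose that a) fails, or that b) fails under (N2); in the latter case take $(\alpha,\beta)=(p,r)$. Then there are solutions $u_k$ with data $s_k,I_k$ such that $M_k=\|u_k\|_\infty\to\infty$ and $\|I_k\|_{\alpha,\beta}=o(M_k^\gamma)$. Under (N2), the $I_k$ are also bounded in $\IF_A$. We omit the index $k$ on $u,z,v,v_j,s,M$.

\textbf{Step 1: Rescaling.}
Use the splitting $u=z+v$ with $\mu=M^2$. Lemma~\ref{Llin}~a) and \eqref{grad} give
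\[
\|z\|_\infty\le CM^{1-\gamma}\|I_k\|_{\alpha,\beta}=o(M),\qquad\|\nabla v_j\|_\infty\le CM^2 .
\]
Choose $(t_k,x_k)\in\overline Q$ with $|u(t_k,x_k)|=M$; we may assume $x_k\to\bar x$. Let $\Omega_k=M(\Omega-x_k)$. For $(t,y)\in\IR\times\Omega_k$ write $(t',x')=(t_k+M^{-2}t,\,x_k+M^{-1}y)$ and define
\[
U_k(t,y)=\frac{v(t',x')}M,\qquad U_{j,k}(t,y)=\frac{v_j(t',x')-v_e(t',x_k)}M .
\]
Then $U_k=U_{i,k}-U_{e,k}$, $|U_k|\le1+o(1)$, and $|U_k(0,0)|\to1$. Since $\Omega$ is a Lipschitz domain, the $U_{j,k}$ are uniformly Lipschitz in $y$, and $|U_{j,k}|\le C(1+|y|)$. By \eqref{veq}, for $\varphi\in\C_c^\infty(\IR^{1+n})$,
\begin{equation}\label{resc}
\begin{aligned}
\int_\IR\int_{\Omega_k}\big(-U_k\partial_t\varphi+(\kappa U_k^3-E_k)\varphi\big)&=-\int_\IR\int_{\Omega_k}\sigma_i(x')\nabla U_{i,k}\cdot\nabla\varphi\\
&=\int_\IR\int_{\Omega_k}\sigma_e(x')\nabla U_{e,k}\cdot\nabla\varphi,
\end{aligned}
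\end{equation}
where
\[
E_k(t,y)=M^{-3}\big[M^2z-u-s\,\cG(u)-\kappa(u^3-v^3)\big](t',x').
\]
Under (N1), $E_k\to0$ uniformly. Under (N2), \eqref{N2a} gives $|E_k|\le o(1)+CW_k$ with $W_k(y)=M^{-2}\int_\IT u(\tau,x')^2\d\tau\le T$. For fixed $\rho$, Lemma~\ref{Morrey} yields
\[
\int_{\Omega_k\cap B_\rho(0)}W_k\d y=M^{n-2}\int_\IT\int_{\Omega\cap B_{\rho/M}(x_k)}u^2\le C\rho^{n-2+\delta}M^{-\delta}\to0 .
\]
In both cases $E_k$ is uniformly bounded and tends to zero in $\L^1$ on bounded sets.

\textbf{Step 2: Passage to the limit.}
Along a subsequence, $M\operatorname{dist}(x_k,\partial\Omega)$ converges to some $\lambda\in[0,\infty]$. Put $H=\IR^n$ if $\lambda=\infty$, and $H=\{y:y\cdot\nu(\bar x)<\lambda\}$ otherwise. Then $1_{\Omega_k}\to1_H$ almost everywhere, and each compact subset of $H$ eventually lies in $\Omega_k$.

Testing \eqref{resc} with a spatial mollifier of radius $|t_1-t_2|^{1/2}$ shows that
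\[
|U_k(t_1,y)-U_k(t_2,y)|\le C|t_1-t_2|^{1/2}
\]
for $y$ in a compact subset of $H$, small $|t_1-t_2|$, and large $k$. After passing to a further subsequence, $U_k\to U$ locally uniformly in $\IR\times H$, while $U_{j,k}$ and $\nabla U_{j,k}$ converge locally weakly-$*$ to $U_j$ and $\nabla U_j$. Since $|U(0,y)|\ge1-C|y|$ and $0\in\overline H$, we have $U\ne0$. All integrands in \eqref{resc} are uniformly bounded. Hence \eqref{resc} holds in the limit, with $H$, $\sigma_j(\bar x)$, and $0$ in place of $\Omega_k$, $\sigma_j(x')$, and $E_k$.

If $H$ is a half-space, the reflection across $\partial H$ commutes with $\sigma_j(\bar x)$ by Assumption E. The test functions need not vanish on $\partial H$, so the even extensions of $U_i,U_e$ solve the same equations in $\IR\times\IR^n$. In either case Theorem~\ref{Liou} gives $U=0$, a contradiction.
\end{proof}

\subsection{An existence theorem}

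\begin{theorem}\label{abstract}
Under Assumption N, problem \eqref{PE} with $s=1$ is solvable in the large in $\IE_A$.
\end{theorem}

\begin{proof}
For $f\in\IF_A$ put $\cN_s(f)=\kappa(K_1f)^3+s\,\cG(K_1f)$. By Lemma~\ref{Llin}~c), the map $(s,f)\mapsto\cN_s(f)$ is smooth and compact with values in $\IF_A$. By Proposition~\ref{MR}~a), $u=K_1f$ solves \eqref{PE} with right-hand side $sI$ if and only if
\begin{equation}\label{fix}
f+\cN_s(f)=sI .
\end{equation}
Let $\|I\|_{\IF_A}\le\Lambda$ and let $f$ solve \eqref{fix}. Proposition~\ref{apriori} bounds $\|u\|_\infty$. Then \eqref{fix} bounds $\|f\|_{p,q}$, and Lemma~\ref{Llin}~c) bounds $u$ in $\IX$. Using \eqref{fix} once more, we bound $f$ in $\IF_A$. All these bounds depend on $\Lambda$, but not on $s$.

Consequently, the Leray--Schauder degree of $f\mapsto f+\cN_s(f)-sI$ on a large ball does not depend on $s$. For $s=0$ this map is odd, so the degree is odd by Borsuk's theorem \cite[Theorem 8.3]{De}. Hence \eqref{fix} has a solution for $s=1$. The bounds and the compactness of $\cN_1$ also show that $\mathrm{id}+\cN_1$ is proper. This proves (S1).

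The map $\mathrm{id}+\cN_1$ is a smooth Fredholm map of index zero on the separable space $\IF_A$. Its regular values are dense by the Sard--Smale theorem \cite{Sm}, and they form an open set by properness. For a regular value $I$, the solutions are isolated, hence finite in number, and each has index $\pm1$. Their indices add up to the degree, which is odd. This proves (S2).
\end{proof}

\section{Proofs of the main theorems}\label{S6}

Replacing $\sigma_j$ by $\eps\sigma_j$ turns $A$ into $\eps A$ and affects neither Assumption E nor the function spaces. We therefore write $A$ for $\eps A$. In each ionic model, the second equation determines $w$ as a continuous polynomial $\IX\to\IE_w\cap\L^\infty(Q)$ of $u$. Eliminating $w$ leads to \eqref{PE} with $s=1$. By Theorem~\ref{abstract}, solvability in the large follows once Assumption N is verified.

\subsection{The FitzHugh--Nagumo, Rogers--McCulloch, and Allen--Cahn equations}
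For \eqref{FN} we have $w=cJ_bu$, $\kappa=1/\eps$, and
\[
\cG(u)=-u+\tfrac1\eps\big[-(a+1)u^2+au+cJ_bu\big].
\]
For \eqref{RM} we have $w=cJ_du$, $\kappa=b/\eps$, and
\[
\cG(u)=-u+\tfrac1\eps\big[-b(a+1)u^2+bau+cuJ_du\big].
\]
For \eqref{AC} we have $\kappa=1$ and $\cG(u)=-2u$. In all three cases $\cG$ is a continuous polynomial on $\IX$ satisfying (N1). This proves Theorems~\ref{TFN}, \ref{TRM}, and \ref{TAC}. Theorem~\ref{Test}~a) follows from Proposition~\ref{apriori}~a). \qed

\subsection{The Aliev--Panfilov equation}
Put $\kappa=k/\eps$, $m=1+a$, and $h=u(u-m)$. Then $w=-kJ_dh$, and the nonlinearity is
\[
\cF_1(u)=\kappa(uy+au),\qquad\text{where }y=h-J_dh .
\]

\begin{proof}[Proof of Theorem~\ref{TAP}~a)]
The only cubic term in $\cG(u)=\cF_1(u)-u-\kappa u^3$ is $-\kappa uJ_d(u^2)$. Since $0\le J_d(u^2)\le(1-\e^{-dT})^{-1}\int_\IT u^2\d t$, inequality \eqref{N2a} holds.

Fix $x$ and put $g=J_dh$. Then $h=\partial_tg+dg$ and $y=\partial_tg+(d-1)g$. As $d\ge1$, periodicity gives
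\[
\int_\IT hy\d t-\int_\IT y^2\d t=\int_\IT gy\d t=(d-1)\int_\IT g^2\d t\ge0 .
\]
Let $|z|\le\eta:=\sqrt a$. Then $y^2-zuy\ge-au^2/4$ and $|m+z|\le3$. Hence
\begin{align*}
\int_\IT\cF_1(u)(u-z-m)\d t&=\kappa\int_\IT\big(hy-zuy+au^2-a(m+z)u\big)\d t\\
&\ge\kappa a\int_\IT\big(\tfrac34u^2-3|u|\big)\d t\ge\frac{\kappa a}2\int_\IT u^2\d t-9\kappa aT .
\end{align*}
This is \eqref{N2b}, so Theorem~\ref{abstract} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TAP}~b)]
We look for solutions independent of $t$. Put $\omega=1/d-1>0$ and $m_0=m/3$, and choose $I=\kappa(am_0+2\omega m_0^3)$. For $u=v+m_0$ and $w=-kh/d$, problem \eqref{AP} becomes
\begin{equation}\label{foc}
Av+\kappa(a+3\omega m_0^2)v=\kappa\omega v^3 .
\end{equation}
In $\L^2(\Omega)$, the operator $A$ is associated with a symmetric form $\mathfrak a$ on $\W^{1,2}(\Omega)$ for which $\mathfrak a(v,v)$ is comparable to $\|\nabla v\|_{\L^2}^2$, see \cite{BCP}. Thus \eqref{foc} is the Euler--Lagrange equation of the even functional
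\[
\mathcal J(v)=\frac12\mathfrak a(v,v)+\frac\kappa2(a+3\omega m_0^2)\int_\Omega v^2\d x-\frac{\kappa\omega}4\int_\Omega v^4\d x .
\]
We consider it on $\W^{1,2}(\Omega)$ if $n\le3$, and on the subspace of radial functions in the case of the shell. The quadratic part defines an equivalent norm, and the space embeds compactly into $\L^4(\Omega)$. By the symmetric mountain pass theorem \cite{AR}, there are critical points $v_l$ with
\[
\frac{\kappa\omega}4\int_\Omega v_l^4\d x=\mathcal J(v_l)\to\infty .
\]
They are weak solutions of \eqref{foc}; in the radial case this follows by averaging test functions over rotations. They are also bounded. For radial functions on a shell this is clear, and for $n\le3$ we have $v_l^3\in\L^2(\Omega)$, hence $v_l\in\W^{2,2}(\Omega)\subset\L^\infty(\Omega)$. It follows that $v_l\in D(A)$ for every $q<\infty$, and that $Av_l$ is Lipschitz. So the corresponding pairs $(u,w)$ belong to $\IE$. They are unbounded in $\L^\infty(Q)$, and hence in $\IE$ by Lemma~\ref{Llin}~c).
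\end{proof}

\subsection{Currents in Lebesgue spaces}
The remaining assertion follows by interpolating between the sup-norm bound and the energy estimate, in the spirit of Tartar \cite{Ta}.

\begin{proof}[Proof of Theorem~\ref{Test}~b)]
The statement does not involve $p,q,\theta$, so we may take $p=q\ge\max\{2,\ell\}$ large enough for Assumption P. First let $I\in\IF_A$, and let $u\in\IE_A$ be a solution. Then
\[
\partial_tu+Au+u+\kappa u^3=f:=I-\cG(u)\in\IF_A .
\]
We claim that
\begin{equation}\label{marc}
\|u\|_{3\ell}^3\le C(1+\|f\|_\ell).
\end{equation}
For $\ell=4/3$ this follows by testing with $u$. Let $\ell>4/3$. For $\lambda\ge1$, let $f_\lambda\in\IF_A$ be the truncation of $f$ at the levels $\pm\lambda^3$. Apply Theorem~\ref{abstract} and Proposition~\ref{apriori}~a) with $\cG=0$ and $\alpha=\beta=\infty$. They provide a solution $u_\lambda$ of the same equation with right-hand side $f_\lambda$ and $\|u_\lambda\|_\infty\le C_0\lambda$.

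Test the difference of the two equations with $u-u_\lambda$. Since $A\ge0$ in $\L^2(\Omega)$ and $(u^3-u_\lambda^3)(u-u_\lambda)\ge(u-u_\lambda)^4/4$, we get $\|u-u_\lambda\|_4^3\le C\|f-f_\lambda\|_{4/3}$. By Chebyshev's inequality,
\[
|\{|u|>2C_0\lambda\}|\le C\lambda^{-4}\int_{\{|f|>\lambda^3\}}|f|^{4/3}.
\]
Multiply by $\lambda^{3\ell-1}$ and integrate over $\lambda\ge1$. As $3\ell>4$, Fubini's theorem gives \eqref{marc}.

For the three models under consideration, $\|\cG(u)\|_\ell\le C(1+\|u\|_{3\ell})^2$. So \eqref{marc} and Young's inequality yield $\|u\|_{3\ell}^3\le C(1+\|I\|_\ell)$. Proposition~\ref{MR}~b), applied to $u=K_1(f-\kappa u^3)$, now gives the asserted estimate.

For general $I\in\L^\ell(Q)$, choose smooth $I_k\to I$ in $\L^\ell(Q)$ and corresponding solutions $u_k\in\IE_A$. A subsequence converges weakly in $\W^{1,\ell}(\IT;\L^\ell(\Omega))\cap\L^\ell(\IT;D(A))$, and strongly in $\L^\ell(Q)$ by the Aubin--Lions lemma. Being bounded in $\L^{3\ell}(Q)$, it also converges in $\L^3(Q)$. Hence the nonlinear terms converge in $\L^1(Q)$. The limit $u$, together with $w=cJ_bu$ for \eqref{FN} or $w=cJ_du$ for \eqref{RM}, solves the problem and satisfies the estimate.
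\end{proof}

\end{document}
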